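\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{main}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{qu}[equation]{Question}
\newtheorem{rem}[equation]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Lie}{\operatorname{\mathsf{Lie}}}
\newcommand{\lc}{\operatorname{\mathsf{lc}}}
\newcommand{\spe}{\operatorname{\mathsf{sp}}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dyn}[1]{\mathrm{#1}}
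\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[$R$-equivalence over iterated Laurent series fields]{$R$-equivalence on reductive groups over iterated Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $0$ and $K=k(\!(t_1)\!)\cdots(\!(t_n)\!)$.
We describe the group $G(K)/R$ for every connected reductive $K$-group $G$ by means of equivariant rational curves over $k$.
When $k$ is algebraically closed, this identifies $G(K)/R$ with an explicit quotient of a finite group, and we prove that this quotient is always abelian.
No restriction is made on the Dynkin type, the isogeny class or the centre of $G$.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E57, 11E72, 12J10, 14E08, 20G15
\end{abstract}

\maketitle

\section{Introduction}

The group $G(K)/R$ of $R$-equivalence classes is the basic obstruction to the rationality of a connected reductive group $G$ over a field $K$.
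It has been computed for tori \cite{CTS77}, for the groups $\mathbf{SL}_1(A)$ (see \cite{Vos98}), for special unitary groups \cite{CM98}, for spinor groups of quadratic forms \cite{CM01} and for adjoint classical groups \cite{Mer96}.
Each of these descriptions depends on the algebraic structure behind the group, and each yields an abelian group.
For arbitrary $G$, there are results over local and global fields and over certain fields of dimension $2$; see \cite{Gil97}, \cite{CTGP04} and \cite{CT08}.
Whether $G(K)/R$ is always abelian is an old question, recorded as open in \cite[\S3.1]{CT18}.
For unipotent groups over imperfect fields the answer is negative \cite{Sca22}.

Many examples with $G(K)/R\neq\{1\}$ come from valuations, starting with Platonov's work on $SK_1$ \cite{Pla76}.
For valued division algebras there are complete theories of $SK_1$ and of its unitary analogue; see \cite{TW15} and \cite{HW11}.
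For general $G$, the case of good reduction is covered by the specialization theorems of \cite{Gil04} and \cite{GS21}.
The examples just mentioned arise from bad reduction, where those theorems do not apply.

In this article, we treat all reductive groups over the field
$$K=k(\!(t_1)\!)\cdots(\!(t_n)\!),$$
where $k$ has characteristic $0$ and $n$ is arbitrary.
A standard argument reduces the problem to anisotropic groups.
By a theorem of Gille and Pianzola \cite{GP13}, $G$ is obtained by twisting a reductive $k$-group $G_0$ with an action of $\Gamma=\mu_m^n$, for some $m$.
For a character $\chi$ of $\Gamma$, we denote by $G_\chi$ the identity component of the group of points of $G_0$ fixed by $\ker\chi$.
We prove:

\begin{main}[Theorems \ref{T:formula} and \ref{T:abelian}]
Assume that $k$ is algebraically closed, and let $G$ be a connected reductive $K$-group.
Then $G(K)/R$ is a finite abelian group.
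If $G$ is anisotropic, then $G_0^\Gamma$ is finite, every $G_\chi$ is a torus, and
$$G(K)/R\;\simeq\; G_0^\Gamma\big/\big\la\, G_\chi^\Gamma \mid \chi \text{ a character of }\Gamma\,\big\ra .$$
\end{main}

Thus the commutativity question has a positive answer over a class of fields of unbounded cohomological dimension, on which $R$-equivalence is far from trivial.
The statement includes the anisotropic groups of exceptional type.
We do not settle the question over arbitrary fields.

The formula is a special case of Theorem~\ref{T:main}, which holds for every $k$ of characteristic $0$ and identifies $G(K)/R$ with $G_0^\Gamma(k)$ modulo a $\Gamma$-equivariant form of $R$-equivalence.
In particular, $G(K)/R$ is finite when $k$ is a $p$-adic field or a number field.
Two ideas in the proof have well-known precedents.
Degenerating a rational curve to a chain of rational curves is the mechanism of Koll\'ar's specialization theorem \cite{Kol04}.
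Reducing points of a twisted variety to fixed points of an abelian group is in the spirit of \cite{RY00} and its appendix by Koll\'ar and Szab\'o.

In the last section we make the formula explicit in two cases.
For spinor groups, $G(K)/R$ is a binary code modulo the span of its words of weight $4$.
The second case is motivated by the work of Archita and Becher \cite{AB26}.
They show that $\mathbf{PSim}^+(A,\s)$ is $R$-trivial for totally decomposable $(A,\s)$ of index at most $2$, and that this can fail in index $4$.
We find that, for $k$ algebraically closed, $\mathbf{PSim}^+(A,\s)(K)/R=\{1\}$ for every tensor product of quaternion algebras with involution over $K$, whatever its index.

\section{Loop forms}

All fields have characteristic $0$, and reductive groups are connected.
We call a reductive group \emph{anisotropic} if it contains no nontrivial split torus.
For a reductive group $G$ over a field $F$, we denote by $RG(F)$ the normal subgroup of points which are $R$-equivalent to $1$.
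Morphisms of varieties preserve $R$-equivalence.
Since $G$ is unirational \cite[Theorem 18.2]{Bor91}, the subgroup $RG(F)$ is Zariski dense in $G$.

\begin{prop}\label{P:kernel}
Let $G$ be a reductive $F$-group, $S$ a maximal split torus of $G$ and $M$ its centralizer.
Then $M/S$ is anisotropic, and the natural homomorphisms
$$G(F)/R\longleftarrow M(F)/R\longrightarrow (M/S)(F)/R$$
are isomorphisms.
\end{prop}
\begin{proof}
The group $M/S$ is anisotropic by the maximality of $S$.
By \cite[Prop.~11]{CTS77}, replacing a reductive group by a dense open subset does not change its set of $R$-equivalence classes.
The big cell of $G$ is the product of $M$ with an affine space.
By Hilbert's Theorem 90, the preimage in $M$ of some dense open subset $U$ of $M/S$ is isomorphic to $U\times S$.
This gives both isomorphisms.
\end{proof}

We fix a field $k$ and set $K=k(\!(t_1)\!)\cdots(\!(t_n)\!)$.
For $\alpha\in\qq^n$ we write $t^\alpha=t_1^{\alpha_1}\cdots t_n^{\alpha_n}$.
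Given $m\geq 1$, we consider the $k$-group $\Gamma=\mu_m^n$, whose character group is $(\zz/m)^n$, and the field
$$L=K(t_1^{1/m},\dots,t_n^{1/m})=\bigoplus_{\chi\in(\zz/m)^n}L_\chi,\qquad L_\chi=K\,t^{\chi/m}.$$
This grading makes $L/K$ a $\Gamma$-torsor.
The field $L$ carries a henselian valuation $v$ with residue field $k$ and $v(t^\alpha)=\alpha$.
Its value group is $\frac1m\zz^n$, ordered lexicographically.

Varieties with a $\Gamma$-action and equivariant rational maps can be twisted by this torsor.
The twist of a finite-dimensional $\Gamma$-module $E=\bigoplus_\chi E_\chi$ is the $K$-vector space
$$E^{\tw}=\bigoplus_\chi E_\chi\otimes_k L_\chi\;\subseteq\; E\otimes_kL .$$
If $Y\subseteq E$ is a $\Gamma$-stable subvariety, then the set of $K$-points of its twist is $Y(L)\cap E^\tw$.
The twist of a reductive $k$-group on which $\Gamma$ acts by automorphisms is called a \emph{loop form} of that group.

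\begin{thm}[Gille--Pianzola]\label{T:GP}
Every reductive $K$-group is a loop form of a reductive $k$-group, for some $m\geq 1$.
\end{thm}
\begin{proof}
A reductive $K$-group is obtained from its split form $G_s$ by twisting with a torsor under $(G_s)_\ad\rtimes\Theta$, for a finite group $\Theta$ of pinned automorphisms.
By \cite[Theorem 8.1]{GP13}, every $K$-torsor under a linear algebraic $k$-group is given by a loop cocycle.
By \cite[\S3.3]{GP13}, a loop cocycle consists of a cocycle over $k$ together with a $k$-homomorphism from some $\mu_m^n$ to the group twisted by that cocycle.
\end{proof}

Until the end of Section~\ref{S:paths}, we fix a reductive $k$-group $G_0$ with an action of $\Gamma$ and denote by $G$ its loop form.
We set $Z=G_0^\Gamma$.
Then $Z_K$ is a subgroup of $G$, and $Z^0$ is reductive by \cite[Prop.~A.8.12]{CGP15}.
We assume that
\begin{equation}\label{aniso}
Z \text{ contains no nontrivial split torus.}
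\end{equation}
This holds whenever $G$ is anisotropic.

We choose a faithful representation $V$ of $G_0\rtimes\Gamma$ such that $G_0\subseteq\mathbf{SL}(V)$.
Let $\Gamma$ act on $E=\End(V)\oplus k$ by conjugation on the first summand and trivially on the second.
We embed $G_0$ into the projective space $\pp(E)$ by $g\mapsto[g:1]$ and denote by $X$ its closure.
As $G_0$ is closed in $\End(V)$, the points of $X\smallsetminus G_0$ are of the form $[u:0]$.

\begin{prop}\label{P:boundary}
Every $\Gamma$-fixed point of $X(k)$ lies in $Z(k)$.
\end{prop}
\begin{proof}
Suppose that $[u:0]\in X(k)$ is fixed by $\Gamma$.
Then $W=\ker u$ is a $\Gamma$-stable subspace of $V$.
Its stabilizer $P$ in $G_0$ is a $\Gamma$-stable $k$-subgroup, and the determinant on $V/W$ is a $\Gamma$-invariant $k$-character $\delta$ of $P$.

Let $\bar k$ be an algebraic closure of $k$.
The point $[u:0]$ is the limit for $s\to0$ of some $g\in G_0(\bar k(\!(s)\!))$.
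By the Cartan decomposition \cite{IM65}, we have $g=g_1\lambda(s)g_2$ with $g_1,g_2\in G_0(\bar k[\![s]\!])$ and a cocharacter $\lambda$.
Let $-e$ be the smallest weight of $\lambda$ on $V$, and let $p$ be the projection onto the corresponding weight space.
Then $e>0$, and $u$ is a scalar multiple of $g_1(0)\,p\,g_2(0)$.
Hence the cocharacter $g_2(0)^{-1}\lambda\, g_2(0)$ stabilizes $W$ and acts on $V/W$ with weight $-e$.
It follows that $d\delta\neq0$.

Since $d\delta$ is $\Gamma$-invariant, it does not vanish on $\Lie(P)^\Gamma=\Lie(P^\Gamma)$.
Therefore $\delta$ is nontrivial on a maximal $k$-torus of $P^\Gamma$.
A torus with a nontrivial $k$-character contains a nontrivial split torus.
As $P^\Gamma\subseteq Z$, this contradicts \eqref{aniso}.
\end{proof}

For a nonzero $c\in E\otimes_k L$, let $v(c)$ be the minimum of the values of its coordinates, and let $\lc(c)\in E$ be the residue of $t^{-v(c)}c$.
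Note that
\begin{equation}\label{degree}
\lc(c)\in E_\chi\quad\text{ for }\quad\chi=m\,v(c)\bmod m,\qquad\text{ whenever }c\in E^\tw .
\end{equation}

\begin{cor}\label{C:sp}
Every element of $G(K)$ has entries in the valuation ring of $L$.
Reduction defines a homomorphism $\spe:G(K)\to Z(k)$, which is the identity on $Z(k)$.
\end{cor}
\begin{proof}
Let $g\in G(K)$ and $c=(g,1)\in E^\tw$.
The point $[\lc(c)]$ lies in $X(k)$, and it is fixed by $\Gamma$ in view of \eqref{degree}.
By Proposition~\ref{P:boundary}, it lies in $Z(k)$.
Hence $v(c)=0$, and the residue of $g$ belongs to $Z(k)$.
\end{proof}

\section{Equivariant paths}\label{S:paths}

For a character $\chi$ of $\Gamma$, let $\pp^1_\chi$ denote the projective line over $k$ on whose coordinate $y$ the group $\Gamma$ acts through $\chi$.
A \emph{$\chi$-path} is an equivariant rational map $\gamma:\pp^1_\chi\dashrightarrow G_0$ over $k$ which is defined at $0$ and at $\infty$.
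Then $\gamma(0),\gamma(\infty)\in Z(k)$.
We denote by $N$ the subgroup of $Z(k)$ generated by the elements $\gamma(0)^{-1}\gamma(\infty)$, for all $\chi$ and all $\chi$-paths $\gamma$.
This subgroup is normal.
Taking $\chi=0$, we see that it contains $RZ^0(k)$.

\begin{lem}\label{L:NR}
We have $N\subseteq RG(K)$.
\end{lem}
\begin{proof}
The twist of a $\chi$-path $\gamma$ is the rational map $\pp^1_K\dashrightarrow G$ given by $x\mapsto\gamma(t^{\chi/m}x)$.
It takes the values $\gamma(0)$ and $\gamma(\infty)$ at $0$ and $\infty$.
\end{proof}

\begin{prop}\label{P:Newton}
We have $\spe(RG(K))\subseteq N$.
\end{prop}
\begin{proof}
Let $\gamma:\pp^1_K\dashrightarrow G$ be a rational map defined at $0$ and $\infty$.
It suffices to show that $\spe\gamma(0)$ and $\spe\gamma(\infty)$ are congruent modulo $N$.
Multiplying $(\gamma(x),1)$ by the least common denominator of its coordinates in $E^\tw$, we obtain a polynomial
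$$f(x)=\sum_{i=0}^d c_ix^i\qquad\text{ with }c_0,\dots,c_d\in E^\tw,$$
where $c_0$ and $c_d$ are nonzero $K$-multiples of $(\gamma(0),1)$ and $(\gamma(\infty),1)$.
Thus $[\lc(c_0)]=\spe\gamma(0)$ and $[\lc(c_d)]=\spe\gamma(\infty)$.

We form the Newton polygon of $f$, that is, the lower convex hull of the points $(i,v(c_i))$ with $c_i\neq0$.
Its slopes lie in the ordered vector space $\qq^n$, and its edges lead from $i=0$ to $i=d$.
Consider an edge with endpoints $a<b$ and slope $\rho$.
Then
$$v(c_i)\geq v(c_a)+(i-a)\rho\qquad\text{ for all }i,$$
and the set $I$ of indices for which equality holds has minimum $a$ and maximum $b$.
It is enough to prove that $[\lc(c_a)]$ and $[\lc(c_b)]$ are the endpoints of a $\chi$-path for some $\chi$.

Over $L(t^\rho)$, the polynomial $t^{a\rho-v(c_a)}f(t^{-\rho}x)$ has integral coefficients, and its residue is $\sum_{i\in I}\lc(c_i)x^i$.
The homogeneous equations of $X$ vanish on $f$, and hence they vanish on this residue.
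Let $e$ be the greatest common divisor of the numbers $i-a$ for $i\in I$.
We obtain a morphism
$$\bar\gamma:\pp^1_k\to X,\qquad y\mapsto\Big[\,\sum_{i\in I}\lc(c_i)\,y^{(i-a)/e}\,\Big],$$
with $\bar\gamma(0)=[\lc(c_a)]$ and $\bar\gamma(\infty)=[\lc(c_b)]$.

Since $e\rho$ is an integral combination of the differences $v(c_i)-v(c_a)$ for $i\in I$, we have $me\rho\in\zz^n$.
Let $\chi$ be its class in $(\zz/m)^n$.
By \eqref{degree}, the degree of $\lc(c_i)$ for $i\in I$ is the degree of $\lc(c_a)$ plus $\frac{i-a}{e}\chi$.
Hence $\bar\gamma$ is an equivariant map $\pp^1_\chi\to X$.
By Proposition~\ref{P:boundary}, its endpoints lie in the open subset $G_0$ of $X$.
So $\bar\gamma$ is a $\chi$-path.
\end{proof}

To treat the kernel of $\spe$, we need an equivariant substitute for the Cayley transform.

\begin{lem}\label{L:chart}
Let $\mathfrak g=\Lie(G_0)$.
There exists an equivariant rational map $\varphi:\mathfrak g\dashrightarrow G_0$ which is defined and \'etale at $0$ and satisfies $\varphi(0)=1$.
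\end{lem}
\begin{proof}
We claim that for $\xi\in\mathfrak g_\chi$ there is an equivariant rational map $\gamma_\xi:\pp^1_\chi\dashrightarrow G_0$ with $\gamma_\xi(0)=1$ and $\gamma_\xi'(0)=\xi$.
Given this, we choose a homogeneous basis $(\xi_1,\dots,\xi_r)$ of $\mathfrak g$ and set $\varphi(\sum y_i\xi_i)=\gamma_{\xi_1}(y_1)\cdots\gamma_{\xi_r}(y_r)$.

By the uniqueness of the Jordan decomposition, the semisimple and the nilpotent part of $\xi$ lie in $\mathfrak g_\chi$.
We may therefore treat them separately.
If $\xi$ is nilpotent, we take $\gamma_\xi(y)=\exp(y\xi)$.

Assume that $\xi$ is semisimple.
The smallest closed subgroup of $G_0$ whose Lie algebra contains $\xi$ is a $\Gamma$-stable $k$-torus $T$.
The group $\Gamma(\bar k)\rtimes\mathsf{Gal}(\bar k/k)$ acts on the cocharacter lattice of $T$ through a finite quotient, so this lattice is a quotient of a permutation lattice.
This yields an \'etale $k$-algebra $B$ with an action of $\Gamma$ and an equivariant surjection $\pi:\mathbf{GL}_1(B)\to T$.
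We lift $\xi$ to an element $w\in B_\chi$ and take $\gamma_\xi(y)=\pi(1+yw)$.
\end{proof}

\begin{thm}\label{T:main}
The inclusion $Z(k)\subseteq G(K)$ induces a group isomorphism
$$Z(k)/N\stackrel{\simeq}{\longrightarrow}G(K)/R.$$
\end{thm}
\begin{proof}
The homomorphism is well defined by Lemma~\ref{L:NR} and injective by Proposition~\ref{P:Newton}.
For the surjectivity, it suffices by Corollary~\ref{C:sp} to show that every $g\in\ker(\spe)$ lies in $RG(K)$.
Let $\varphi$ be as in Lemma~\ref{L:chart}.
As $v$ is henselian, there is a unique $w\in\mathfrak g\otimes_kL$ with residue $0$ such that $\varphi(w)=g$.
The uniqueness persists over $k(\mu_m)$, where it shows that $w$ is $\Gamma$-invariant.
Hence $w\in\mathfrak g^\tw$.
Now $x\mapsto\varphi(xw)$ is a rational map $\mathbb A^1_K\dashrightarrow G$ with $0\mapsto1$ and $1\mapsto g$.
\end{proof}

\begin{cor}\label{C:finite}
Assume that $H(k)/R$ is finite for every reductive $k$-group $H$.
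Then $H(K)/R$ is finite for every reductive $K$-group $H$.
\end{cor}
\begin{proof}
By Proposition~\ref{P:kernel} and Theorem~\ref{T:GP}, it suffices to consider anisotropic loop forms.
For these, Theorem~\ref{T:main} applies, and $RZ^0(k)\subseteq N$ has finite index in $Z(k)$.
\end{proof}

The hypothesis of Corollary~\ref{C:finite} holds for algebraically closed fields, and also for $p$-adic fields and number fields; see \cite{Gil97} and \cite[\S9]{CT08}.

When $k$ is algebraically closed, the group $N$ can be written down.
In that case we identify $k$-groups with their groups of $k$-points.
Recall that $G_\chi=(G_0^{\ker\chi})^0$.

\begin{thm}\label{T:formula}
Assume that $k$ is algebraically closed.
Then $Z$ is finite, every $G_\chi$ is a torus, and $N$ is generated by the groups $G_\chi^\Gamma$.
In particular,
$$G(K)/R\;\simeq\; G_0^\Gamma\big/\la\, G_\chi^\Gamma\mid\chi\in(\zz/m)^n\,\ra .$$
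\end{thm}
\begin{proof}
As $Z^0$ is reductive, \eqref{aniso} implies that $Z$ is finite.
Fix a character $\chi$, say of order $e$, and choose $a\in\Gamma$ such that $\zeta=\chi(a)$ is a primitive $e$-th root of unity.
The group $G_\chi$ is reductive.
The automorphism $\theta$ of $G_\chi$ induced by $a$ satisfies $\theta^e=1$, and its group of fixed points is the finite group $G_\chi^\Gamma$.
By \cite[Theorem 7.5]{Ste68}, $\theta$ stabilizes a Borel subgroup of $G_\chi$ and a maximal torus in it.
Hence it fixes the sum of the positive coroots.
This sum must then be zero, so $G_\chi$ is a torus.

A $\chi$-path $\gamma$ takes its values in a single connected component of $G_0^{\ker\chi}$.
Therefore $\gamma(0)^{-1}\gamma(\infty)\in G_\chi^\Gamma$.

Conversely, let $z\in G_\chi^\Gamma$.
Since $\theta$ fixes no nonzero cocharacter of $G_\chi$, we have $1+\theta+\dots+\theta^{e-1}=0$ on the cocharacter lattice.
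It follows that $z^e=1$, so $z=\nu(\zeta)$ for a cocharacter $\nu$.
As $\theta(z)=z$, we have $(1-\theta)\nu=e\mu$ for a cocharacter $\mu$.
We set
$$\gamma(y)=\prod_{j=0}^{e-1}(\theta^j\mu)(1-\zeta^{-j}y).$$
Then $\theta(\gamma(y))=\gamma(\zeta y)$ and $\gamma(0)=1$.
Since $\sum_j\theta^j\mu=0$, the map $\gamma$ is defined at $\infty$, with value $(-\sum_j j\theta^j\mu)(\zeta)$.
From $(1-\theta)\sum_j j\theta^j=-e$ we obtain that $\sum_j j\theta^j\mu=-\nu$.
So $\gamma$ is a $\chi$-path from $1$ to $z$, whereby $z\in N$.
\end{proof}

\section{Commutators}

Let $H$ be a simply connected semisimple group over a field $F$, and let $\pi:H\to H_\ad$ be its adjoint quotient.
There is a unique morphism
$$\kappa:H_\ad\times H_\ad\to H\qquad\text{ with }\qquad\kappa(\pi(x),\pi(y))=[x,y]=xyx^{-1}y^{-1}.$$
We say that $H$ \emph{has $R$-trivial commutators} if $\kappa(g,h)\in RH(F)$ for all $g,h\in H_\ad(F)$.
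The class of $\kappa(g,h)$ in $H(F)/R$ depends only on the classes of $g$ and $h$ in $H_\ad(F)/R$.
In particular, the property holds when $H_\ad$ is rational.

If $H$ is the simply connected cover of the derived group of a reductive group $G$, then the commutator map of $G$ factors through $\kappa$.
Hence $G(F)/R$ is abelian as soon as $H$ has $R$-trivial commutators.

One Dynkin type will require a separate argument.

\begin{lem}\label{L:Deven}
Let $H$ be a simply connected $F$-group of type $\dyn D_r$, where $r\geq4$ is even, which is not trialitarian.
Then $H$ has $R$-trivial commutators.
\end{lem}
\begin{proof}
As the centre of $H$ has exponent $2$, there is a morphism $s:H_\ad\to H$ with $s(\pi(x))=x^2$.
The identity $[x,y]=x^2(x^{-1}y)^2y^{-2}$ gives $\kappa(g,h)=s(g)\,s(g^{-1}h)\,s(h^{-1})$.
It therefore suffices to show that $s(g)\in RH(F)$ for every $g\in H_\ad(F)$.
Since $\pi(RH(F))$ is dense in $H_\ad$, we may assume that $g$ is regular semisimple.
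Then $g$ lies in $T_\ad=\pi(T)$ for a maximal $F$-torus $T$ of $H$.

We use the standard model of the root system in $\qq^r$, with basis $(e_1,\dots,e_r)$, and let $Q$ and $P$ be the root lattice and the weight lattice.
Then $Q$ is the cocharacter lattice of $T$ and the character lattice of $T_\ad$, and $P$ is the cocharacter lattice of $T_\ad$.
The restriction $s:T_\ad\to T$ corresponds to $\lambda\mapsto2\lambda$.
As $H$ is not trialitarian, we may assume that the Galois group acts by signed permutations of the basis.

Let $\Omega\subseteq Q\smallsetminus\{0\}$ be a finite Galois stable set with $\Omega=-\Omega$.
Let $T_\Omega$ be the torus whose cocharacter lattice has generators $[\omega]$ for $\omega\in\Omega$ and relations $[-\omega]=-[\omega]$.
It is a product of Weil restrictions of $1$-dimensional tori, and hence rational.
The homomorphism $T_\ad\to T$ given by
$$\lambda\mapsto\sum_{\omega\in\Omega/\pm1}(\lambda,\omega)\,\omega$$
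factors through $T_\Omega$, so it maps $T_\ad(F)$ into $RH(F)$.
For the set of roots $\pm e_i\pm e_j$, this sum equals $2(r-1)\lambda$.
For the set of vectors $\pm2e_i$, it equals $4\lambda$.
Thus $s(g)^{r-1}$ and $s(g)^2$ lie in $RH(F)$.
As $r-1$ is odd, we conclude that $s(g)\in RH(F)$.
\end{proof}

From now on, $k$ is algebraically closed.
The proof of the next statement rests on a dichotomy.
Either the two given elements can be moved into a proper subgroup, or the group acting is too small to grade the Lie algebra by tori.

\begin{prop}\label{P:commutator}
Every anisotropic simply connected semisimple $K$-group $H$ has $R$-trivial commutators.
\end{prop}
\begin{proof}
We argue by induction on $\dim H$.
The group $H$ is a product of Weil restrictions of absolutely almost simple groups.
The property in question passes to products and Weil restrictions, and every finite extension of $K$ is again an iterated Laurent series field over $k$.
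We may therefore assume that $H$ is absolutely almost simple.

By Theorem~\ref{T:GP}, $H$ is a loop form of a simply connected almost simple $k$-group $H_0$.
Let $C$ be the centre of $H_0$, and let $\Delta$ be the image of $\Gamma$ in the automorphism group of $H_0$.
Let $g,h\in H_\ad(K)$.
By Theorem~\ref{T:main} applied to $H_\ad$, we may assume that $g,h\in(H_0/C)^\Delta$.
We lift $g$ and $h$ to $x,y\in H_0$, so that $\kappa(g,h)=[x,y]\in H_0^\Delta$.
For $a\in\Delta$ we set
$$c(a)=(a(x)x^{-1},\,a(y)y^{-1})\in C\times C.$$
Then $c(ab)=c(a)\cdot a(c(b))$ for all $a,b\in\Delta$.
We write $(a-1)C$ for the subgroup $\{a(z)z^{-1}\mid z\in C\}$.

Assume first that $c(a)\in(a-1)C\times(a-1)C$ for some $a\in\Delta\smallsetminus\{1\}$.
After multiplying $x$ and $y$ by elements of $C$, we have $x,y\in H_0^a$.
By \cite[Theorems 8.1 and 8.2]{Ste68}, $H_0^a$ is connected and reductive.
It is stable under the abelian group $\Delta$, and its loop form $H'$ is an anisotropic subgroup of $H$ of smaller dimension.
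The elements $x$ and $y$ are fixed by $\Delta$ modulo the central subgroup $C\cap H_0^a$, so they define $K$-points of the adjoint group of $H'$.
By the induction hypothesis, applied to the simply connected cover of the derived group of $H'$, we obtain that $[x,y]\in RH'(K)\subseteq RH(K)$.

Assume now that there is no such element $a$.
Let $\Delta_0$ be the subgroup of $\Delta$ acting trivially on $C$.
Then the following hold:
\begin{enumerate}
\item[$(i)$] $(a-1)C\neq C$ for every $a\in\Delta\smallsetminus\{1\}$.
\item[$(ii)$] $c$ restricts to an injective homomorphism $\Delta_0\to C^\Delta\times C^\Delta$.
\end{enumerate}
Indeed, $(i)$ and the injectivity in $(ii)$ follow from our assumption.
For $a\in\Delta$ and $b\in\Delta_0$, the equality $c(ab)=c(ba)$ gives $a(c(b))=c(b)$.

Let $\nu$ be the least number of cyclic subgroups whose union is $\Delta$.
The character group of $\Delta$ is also a union of $\nu$ cyclic subgroups $\la\chi_1\ra,\dots,\la\chi_\nu\ra$.
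Every weight space of $\Delta$ in $\Lie(H_0)$ is contained in one of the spaces $\Lie(H_{\chi_i})$, where $H_\chi=(H_0^{\ker\chi})^0$.
By Theorem~\ref{T:formula}, the groups $H_{\chi_i}$ are tori.
Hence
\begin{equation}\label{bound}
\dim H\leq\nu\cdot\operatorname{\mathsf{rank}}H.
\end{equation}
Recall that $\dim H/\operatorname{\mathsf{rank}}H$ is the Coxeter number plus $1$.
We now go through the Dynkin types.

Suppose that $H$ is not of type $\dyn A$ or $\dyn D$.
Then $|C|\leq3$, and $(i)$ implies that $\Delta=\Delta_0$.
By $(ii)$, $\Delta$ embeds into $(\zz/2)^2$ or into $(\zz/3)^2$, whereby $\nu\leq4$.
As the Coxeter number is at least $4$, this contradicts \eqref{bound}.

Suppose that $H$ is of type $\dyn D_r$ with $r\geq5$ odd, so that $C\simeq\zz/4$.
If $\Delta=\Delta_0$, then $\Delta$ embeds into $(\zz/4)^2$, and $\nu\leq6$.
Otherwise $[\Delta:\Delta_0]=2$ and $|C^\Delta|=2$, so $|\Delta|\leq8$ and $\nu\leq7$.
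Since $\dim H/\operatorname{\mathsf{rank}}H=2r-1\geq9$, both cases contradict \eqref{bound}.

Assume that $H$ is of type $\dyn D_r$ with $r\geq4$ even.
By $(i)$, no element of $\Delta$ acts on $C\simeq(\zz/2)^2$ with order $3$.
Hence $H$ is not trialitarian, and Lemma~\ref{L:Deven} applies.

Assume finally that $H_0=\mathbf{SL}_r$.
If $\Delta$ consists of inner automorphisms, then $H_\ad\simeq\mathbf{PGL}_1(D)$ for a central simple $K$-algebra $D$.
This group is rational, and we are done.
Otherwise $r\geq3$, the subgroup $\Delta_0$ of inner automorphisms has index $2$ in $\Delta$, and $|C^\Delta|\leq2$.
By $(ii)$, $\Delta_0$ embeds into $(\zz/2)^2$.
Let $\chi$ be the character of $\Delta$ with kernel $\Delta_0$.
If $\Delta_0$ were generated by the classes of two anticommuting matrices, then $r$ would be even and $H_\chi$ would contain $\mathbf{SL}_{r/2}$.
This is impossible, because $H_\chi$ is a torus and $r\geq3$.
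So the preimage of $\Delta_0$ in $\mathbf{GL}_r$ is commutative, and hence diagonalizable.
Its centralizer $H_0^{\Delta_0}$ in $\mathbf{SL}_r$ is a Levi subgroup, in particular connected, and therefore equal to $H_\chi$.
We conclude by Theorem~\ref{T:formula} that $[x,y]\in H_0^\Delta=H_\chi^\Delta\subseteq RH(K)$.
\end{proof}

\begin{thm}\label{T:abelian}
Let $k$ be an algebraically closed field of characteristic $0$, and let $G$ be a reductive group over $K=k(\!(t_1)\!)\cdots(\!(t_n)\!)$.
Then $G(K)/R$ is a finite abelian group.
\end{thm}
\begin{proof}
The group is finite by Corollary~\ref{C:finite}.
By Proposition~\ref{P:kernel}, we may assume that $G$ is anisotropic.
Then the simply connected cover of its derived group has $R$-trivial commutators, by Proposition~\ref{P:commutator}.
Hence $G(K)/R$ is abelian.
\end{proof}

\section{Spinor groups and totally decomposable involutions}

We keep the hypothesis that $k$ is algebraically closed, and we take $m=2$.
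The square classes of $K$ are represented by the monomials $t^s$ for $s\in\ff_2^n$.
Since $-1$ is a square, every anisotropic quadratic form over $K$ is isometric to
$$q_S=\mathop{\perp}_{s\in S}\la t^s\ra$$
for a subset $S\subseteq\ff_2^n$.
Let $\mathcal C(S)$ be the set of subsets $T\subseteq S$ of even cardinality with $\sum_{s\in T}s=0$.
This is a binary code, with symmetric difference as addition.
Let $\mathcal C_4(S)$ be the subcode spanned by the subsets in $\mathcal C(S)$ of cardinality $4$.

\begin{prop}\label{P:spin}
For $S\subseteq\ff_2^n$ with $|S|\geq3$, we have
$$\mathbf{Spin}(q_S)(K)/R\;\simeq\;\mathcal C(S)/\mathcal C_4(S).$$
\end{prop}
\begin{proof}
Consider a quadratic space over $k$ with orthonormal basis $(e_s)_{s\in S}$, graded by giving $e_s$ the degree $s$.
Let $G_0$ be its spinor group.
The loop form of $G_0$ is $\mathbf{Spin}(q_S)$.
For $T\subseteq S$, let $e_T$ be the product of the $e_s$ with $s\in T$ in the Clifford algebra, taken in some order.
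An element of $G_0^\Gamma$ acts diagonally on the basis, so it equals $\pm e_T$ with $|T|$ even.
As $e_T$ has degree $\sum_{s\in T}s$, we obtain that
$$G_0^\Gamma=\{\pm e_T\mid T\in\mathcal C(S)\}.$$
In particular, \eqref{aniso} holds.

The Lie algebra of $G_0$ is spanned by the products $e_se_{s'}$ with $s\neq s'$.
Hence, for $\chi\neq0$, the torus $G_\chi$ is generated by the spinor groups of the planes $ke_s\oplus ke_{s+\chi}$ with $\{s,s+\chi\}\subseteq S$.
If there is such a pair, then $G_\chi^\Gamma$ consists of the elements $\pm e_T$ where $T$ is a union of an even number of these pairs.
A set of cardinality $4$ belongs to $\mathcal C(S)$ if and only if it is a union of two such pairs for some $\chi$.
So $N=\{\pm e_T\mid T\in\mathcal C_4(S)\}$, and the statement follows from Theorem~\ref{T:formula}.
\end{proof}

\begin{rem}
Let $d\geq3$, and let $S$ consist of the $2d$ elements of $\ff_2^{2d-2}$ given by $0$, the standard basis vectors and their sum.
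Then $\mathcal C(S)=\{\emptyset,S\}$ and $\mathcal C_4(S)=\{\emptyset\}$, so $\mathbf{Spin}(q_S)(K)/R\simeq\zz/2$.
For $d=3$ this is the familiar value of $SK_1$ for a totally ramified biquaternion algebra; see \cite{TW15}.
Nonrational spinor groups in every dimension at least $6$ were constructed in \cite{CM01}.
\end{rem}

We turn to the groups of proper projective similitudes studied in \cite{AB26}.

\begin{prop}\label{P:totdec}
Let $(A,\s)$ be a tensor product of $r\geq2$ quaternion algebras with involution of the first kind over $K$.
Then $\mathbf{PSim}^+(A,\s)(K)/R=\{1\}$.
\end{prop}
\begin{proof}
Each factor has two anticommuting generators which are symmetric or skew-symmetric and whose squares are monomials.
Hence $(A,\s)$ is the twist of a graded $k$-algebra with involution $(A_0,\s_0)$ of degree $2^r$.
The products of the generators give a homogeneous basis $(p_w)_{w\in\ff_2^{2r}}$ of $A_0$ with $p_wp_{w'}\in k^\times p_{w+w'}$.
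We have $\s_0(p_w)=(-1)^{q(w)}p_w$ for a nondegenerate quadratic form $q$ on $\ff_2^{2r}$.
Since $r\geq2$, the vectors $w$ with $q(w)=1$ span $\ff_2^{2r}$.

If some skew-symmetric $p_w$ has degree $0$, then $\s$ is hyperbolic, and the statement follows from \cite[Theorem 1]{Mer96}.
We may therefore assume that this is not the case.
Then $\Lie(G_0)^\Gamma=0$ for $G_0=\mathbf{PSim}^+(A_0,\s_0)$, so \eqref{aniso} holds.
If $p_w$ is skew-symmetric of degree $\chi$, then the units of $k\oplus kp_w$ map onto a torus of $G_0$ which is fixed by $\ker\chi$.
Thus the class of $p_w$ lies in $G_\chi^\Gamma$.
It follows that the class of every $p_w$ lies in $N$.

Consider $z\in G_0^\Gamma$.
It lifts to a homogeneous proper similitude $\tilde z\in A_0$, whose degree is necessarily that of some $p_w$.
A scalar multiple of $\tilde zp_w^{-1}$ is then a proper isometry of degree $0$, and hence a $K$-point of $\mathbf O^+(A,\s)$ or of $\mathbf{Sp}(A,\s)$.
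These groups are rational, by the Cayley transform.
So $z$ is $R$-equivalent to $1$, and we conclude by Theorem~\ref{T:main}.
\end{proof}

In particular, the failure of $R$-triviality in index $4$ found in \cite{AB26} cannot be witnessed by a point over an iterated Laurent series field with algebraically closed residue field.

Theorem~\ref{T:main} holds for an arbitrary residue field of characteristic $0$, whereas the proof of Proposition~\ref{P:commutator} depends on the finiteness of $G_0^\Gamma$.
This suggests the following problem.

\begin{qu}
Let $k$ be a field of characteristic $0$ such that all simply connected semisimple $k$-groups have $R$-trivial commutators.
Does the same hold over $k(\!(t)\!)$?
\end{qu}

\end{document}
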